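# Local Conservation Laws from the Entanglement of Many-Body Eigenstates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Local integrals of motion are known to make many-body eigenstates weakly entangled. We prove a converse. For a disordered spin-1/2 Hamiltonian in any dimension that is nondegenerate in the thermodynamic limit, all quasi-local conserved operators are generated by independent conserved bits, one per site. The entropy of a bit and the entanglement entropy density of the eigenstates add up to log 2, so any sub-volume law yields a complete set of unbiased bits. We prove nondegeneracy for generic couplings. For chains, including the random-field XXZ chain, it can be dispensed with: a maximal commuting family of integrals of motion exists whenever the half-chain purity of eigenstates does not vanish, or the heat exchanged across a cut does not diverge. No small parameter or bound on level spacings is used.

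**Introduction.** A many-body localized (MBL) system remembers its initial state locally for all time. Serbyn, Papić and Abanin [1], and independently Huse, Nandkishore and Oganesyan [2], attributed this memory to a complete set of local integrals of motion. The construction in Ref. [1] assumes that local perturbations change every eigenstate only locally, with exponentially small tails. An entanglement area law is obtained there as a consequence.

Rigorous constructions have since been given for strongly disordered chains. They use multiscale expansions, together with either the unproved hypothesis of limited level attraction [3–5] or heavy-tailed weak bonds [5]. Other rigorous results run from localization to its signatures. Sufficiently localized integrals of motion imply an area law and bounded energy transport [5], and strong dynamical localization implies an area law [6]. Integrals of motion have also been built from time averages [7] and from a subset of localized eigenstates [8].

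Bauer and Nayak proposed the area law as a defining property of MBL [9]. To our knowledge, it has not been shown to produce a complete set of conservation laws. The argument of Ref. [1] needs labels for the eigenstates that are compatible across all subsystems, and a bound on entanglement supplies no labels.

Here we obtain the labels from ergodic theory. The hypothesis of Ref. [1] is replaced by a much weaker one, a vanishing entanglement entropy density. For the eigenstates of a nondegenerate infinite system this condition is also necessary. For chains we show in addition that the absence of heat transport is enough. Locality is measured in the Hilbert–Schmidt norm, and an example shows that no decay rate can be guaranteed under these hypotheses.

**Integrals of motion.** For independent spins in random fields, the operators $Z_x$ are conserved, independent and unbiased at infinite temperature, and they generate all conserved quantities. We seek operators with the same properties for

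$$H=\sum_{x\in\mathbb Z^d}H_x,\qquad H_x=\sum_P J_{x,P}P_x. \tag{1}$$

Here $P$ runs over finite Pauli strings up to translation, and $P_x$ is the copy anchored at $x$. The sample $\omega=(J_{x,P})$ has a stationary ergodic law and almost surely has no period. Disorder averages are written $\mathbb E$. We assume $|J_{x,P}|\le j_P$, with $\sum_P j_Pe^{c\,\mathrm{diam}P}<\infty$ for some $c>0$. The Lieb–Robinson bound then defines the infinite-volume dynamics $\alpha_t$ [10].

Let $\langle a\rangle$ be the normalized trace and $\|a\|_2^2=\langle a^\dagger a\rangle$. An operator is *quasi-local* if it is the $\|\cdot\|_2$-limit of a norm-bounded sequence of local operators. These operators form a von Neumann algebra $\mathcal R$, the hyperfinite II$_1$ factor. The normalized partial trace onto a region $\Lambda$ is denoted by $\Pi_\Lambda$.

The conserved operators form a subalgebra $\mathcal N\subset\mathcal R$. By the mean ergodic theorem, the time average $a\mapsto\bar a$ exists and is the trace-preserving conditional expectation onto $\mathcal N$. The operators $\bar P_x$ therefore generate $\mathcal N$. We call $H$ *nondegenerate* if $\mathcal N$ is almost surely abelian. For a finite system this would say that the spectrum is simple.

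Let $H^L$ consist of the terms supported in $[1-L,L]^d$. Choose an orthonormal eigenbasis $|\lambda\rangle$, measurably in $\omega$, and write $\mathrm{av}_\lambda$ for the uniform average over it. With $B_\ell=[1,\ell]^d$ and $S$ the von Neumann entropy, set

$$s_*=\liminf_{\ell\to\infty}\ \ell^{-d}\liminf_{L\to\infty}\ \mathbb E\,\mathrm{av}_\lambda\, S(\rho^\lambda_{B_\ell}). \tag{2}$$

Our basic hypothesis is that *the mean entanglement of eigenstates is sub-extensive*, $s_*=0$. Any area law implies it.

For nondegenerate $H$ we can also define eigenstates of the infinite system. A joint value of the commuting operators $\bar P_x$ defines a stationary state $\varphi$, with $\varphi(P_x)$ equal to the value of $\bar P_x$. Let $\mu_\omega$ be the distribution of $\varphi$ in the trace. Then $\mathcal N$ is the algebra of bounded functions of $\varphi$, and

$$\langle na\rangle=\int n(\varphi)\,\varphi(a)\,d\mu_\omega\qquad(n\in\mathcal N).$$

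Put $S_\ell=\mathbb E\int S(\rho^\varphi_{B_\ell})\,d\mu_\omega$ and $s=\lim_\ell S_\ell/\ell^d$. The limit is shown to exist below.

A measurable family of operators $\tau_x(\omega)$ is *covariant* if translating the sample translates the family. Its mean tail

$$\epsilon(r)=\mathbb E\,\|\tau_x-\Pi_{x+[-r,r]^d}\,\tau_x\|_2^2$$

is independent of $x$ and tends to zero. We write $h$ for the binary entropy.

**Theorem 1.** *Let $H$ be nondegenerate. There is a covariant family of commuting, conserved, quasi-local Hermitian operators with $\tau_x^2=1$ such that, almost surely:*

*(i) every conserved quasi-local operator is a function of the $\tau_x$, so that their values determine the eigenstate $\varphi$;*

*(ii) $\langle\prod_{x\in A}\tau_x\rangle=m^{|A|}$ for every finite set $A$, where the constant $m\in[0,1]$ satisfies*

$$h\!\left(\tfrac{1+m}{2}\right)+s=\log 2,\qquad s\le s_*. \tag{3}$$

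*In particular, $s_*=0$ gives $m=0$. Conversely, a covariant family of independent unbiased conserved bits exists only if $s=0$.*

When $m=0$, any $K$ bits combine into an integral of motion with $2^K$ equally likely values, the counterpart of a block operator of Ref. [1]. At the other extreme, $s=\log2$ holds exactly when $\mathcal N$ contains only constants.

The link with finite systems is the following lemma, proved in the Supplemental Material. A *conserved partition* is a finite family of positive operators $q_j\in\mathcal N$ with $\sum_j q_j=1$. It splits the trace into the stationary states $\langle q_j\,\cdot\,\rangle/\langle q_j\rangle$, with weights $\langle q_j\rangle$.

**Lemma 1.** *For any sample, finite region $\Lambda$ and $\delta>0$, some conserved partition has mean entropy on $\Lambda$ at most $\liminf_L\mathrm{av}_\lambda S(\rho^\lambda_\Lambda)+\delta$.*

We also use four classical theorems.

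- *Dye* [11]. A free ergodic probability-preserving action of $\mathbb Z^d$ has the same orbits as a single transformation isomorphic to the dyadic odometer.
- *Thouvenot* [12]. Let $T$ be an ergodic transformation of finite entropy acting on $\omega$, and let $(F_n)$ be a finite-valued process jointly stationary with $\omega$. Suppose that for every $\delta>0$ there is a stationary coupling with a process $(G_n)$ such that $\Pr(F_0\ne G_0)<\delta$, and $(\omega,G)$ is distributed as $\omega$ together with a stationary coding of $\omega$ and an independent i.i.d. sequence. Then $(\omega,F)$ is isomorphic, by a map fixing $\omega$, to $(\omega,I)$, where $I$ is finite-valued, i.i.d. and independent of $\omega$. This is the closure of relatively Bernoulli processes under factors and relative $\bar d$-limits.
- *Krieger* [13]. An ergodic transformation of finite entropy has a finite generator.
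- *Ornstein* [14]. I.i.d. processes of equal entropy are isomorphic.

*Proof of Theorem 1.* Let $Y$ be the probability space of pairs $(\omega,\varphi)$. Lattice translations preserve its measure. A finite-valued function $F$ on $Y$, with translates $F_x$, is the same thing as a covariant family of conserved projections $p_{x,k}$ onto the events $F_x=k$.

*Step 1: reading the conserved quantities locally.* Fix $\omega$. For a finite region $\Lambda$, the operators

$$M_{\Lambda,\mathbf k}=\Pi_\Lambda\prod_{x\in\Lambda}p_{x,k_x}$$

are positive, supported in $\Lambda$, and sum to one. They define a measurement, with outcome $(G_x)_{x\in\Lambda}$. Draw $\varphi$ from $\mu_\omega$ and perform these measurements in the state $\varphi$ on disjoint regions $\Lambda_1,\Lambda_2,\dots$. The average of $\varphi$ is the trace, which factorizes. Hence *the outcomes in different regions are independent*, given $\omega$.

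For $x$ in a measured region $\Lambda$, the probability that $G_x=F_x$ is $\sum_k\langle p_{x,k}\,\Pi_\Lambda p_{x,k}\rangle$. Therefore

$$\Pr(G_x\ne F_x\mid\omega)=\sum_k\|p_{x,k}-\Pi_\Lambda p_{x,k}\|_2^2. \tag{4}$$

This tends to zero as $\Lambda$ increases to the whole lattice.

*Step 2: upper bound on the entropy.* Suppose that the $F_x$ are i.i.d. and independent of $\omega$, each with Shannon entropy $\mathsf H(F)$. Measure $\Lambda=B_\ell$. By Holevo's bound, the mutual information between $(F_x)_{x\in\Lambda}$ and the outcome, given $\omega$, is at most $\ell^d\log2-S_\ell$. By Eq. (4) and covariance, the expected fraction of wrongly read sites tends to zero as $\ell\to\infty$. Fano's inequality then bounds the remaining uncertainty by $o(\ell^d)$. Thus

$$\mathsf H(F)\le\log2-\limsup_\ell S_\ell/\ell^d. \tag{5}$$

*Step 3: independent generators.* Let $T$ be the odometer that Dye's theorem provides on the space of samples. Then $T^n\omega$ is the sample seen from a unique site $x_n(\omega)$, and $n\mapsto x_n(\omega)$ enumerates the lattice. Extend $T$ to $Y$ by translating $\varphi$ along with $\omega$. Given $\omega$, the sequence $F\circ T^n$ is just a reordering of the field $F_x$.

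For each $k$, the odometer cuts the integers, in a $T$-covariant way, into intervals of length $2^k$. The interval containing $0$ almost surely increases to $\mathbb Z$. Apply Step 1 to the images of these intervals in the lattice.

Given $\omega$, the outcomes form independent blocks. They can therefore be generated from $\omega$ and an i.i.d. sequence by a stationary coding. By Eq. (4) and dominated convergence, $\Pr(G_0\ne F_0)\to0$ as $k\to\infty$. Thouvenot's theorem thus applies to *every* finite-valued $F$, and replaces it by an i.i.d. process $I$ independent of $\omega$.

Two things follow. First, $T$ is ergodic on $Y$, as we see by taking $F$ to be the indicator of an invariant set. Second, Eq. (5) gives $\mathsf H(I)\le\log2$, and the odometer has zero entropy, so $T$ has entropy at most $\log 2$ on $Y$. Krieger's theorem now supplies an $F$ that generates $Y$. For the corresponding $I$, the field $I_x$ is i.i.d., is independent of $\omega$, and together with $\omega$ determines $\varphi$.

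*Step 4: lower bound on the entropy.* Condition $\rho^\varphi_{B_\ell}$ on $\omega$ and on the $I_x$ within distance $r$ of $B_\ell$. Let $S_{\ell,r}$ be the mean entropy of this conditional expectation. Martingale convergence gives $S_{\ell,r}\to S_\ell$ as $r\to\infty$.

Tile a large cube $\Lambda$ by copies of $B_\ell$, and let $\Lambda^+$ be its $r$-neighborhood. Given $\omega$, the maximally mixed state on $\Lambda$ is a mixture indexed by the values of $I$ on $\Lambda^+$. The entropy of a mixture is at most the entropy of the weights plus the mean entropy of the components. Subadditivity and concavity therefore give

$$|\Lambda|\log2\le|\Lambda^+|\,\mathsf H(I)+|\Lambda|\,S_{\ell,r}/\ell^d.$$

Letting $\Lambda$ and then $r$ grow, we find $\mathsf H(I)\ge\log2-S_\ell/\ell^d$ for every $\ell$. With Eq. (5), this shows that $s$ exists and that $\mathsf H(I)=\log2-s$.

Since $\mathsf H(I)\le\log2$, Ornstein's theorem recodes $I\circ T^n$ invertibly into an i.i.d. sequence of signs with some mean $m\in[0,1]$. Its values at the sites $x_n$ are the required $\tau_x$.

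Finally, the states of a conserved partition are mixtures of the $\varphi$, with total weight $\mu_\omega$. Lemma 1, concavity and Fatou's lemma give $s\le s_*$. The converse statement is Eq. (5). ∎

Several ingredients are borrowed. Step 1 uses a form of the pretty good measurement [15]. Step 3 follows Shields's idea of almost block independence [16] and the orbit-change method of Rudolph and Weiss [17]. Measuring the entropy of a subalgebra through decompositions of a state goes back to Connes, Narnhofer and Thirring [18].

**Hamiltonian and its conserved quantities.** Nondegeneracy follows from generic disorder, just as random potentials make the point spectrum of the Anderson model simple [19].

**Proposition 1.** *Suppose that every coupling $J_{x,P}$ has a law without atoms when all other couplings are held fixed. Then $H$ is nondegenerate.*

*Proof.* Vary one coupling $J$, multiplying the string $P$. On the Hilbert space $L^2(\mathcal R)$, the self-adjoint generator of the dynamics is $\mathcal L_0+JC$, where $C=[P,\cdot\,]$ is bounded. Let $K_J$ be the projection onto its kernel. For $J'\ne J$,

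$$(J'-J)\,K_{J'}CK_J=0.$$

Give the projections the strong operator topology. The pairs $(J,K_J)$ then lie in a separable metrizable space, so only countably many of them are isolated. For every other $J$ there are $J_n\neq J$ with $K_{J_n}\to K_J$ strongly, and hence $K_JCK_J=0$. This says that $[\bar P,n]=0$ for all $n\in\mathcal N$.

By Fubini's theorem, almost surely every $\bar P_x$ commutes with $\mathcal N$. These operators generate $\mathcal N$. ∎

Any Hamiltonian (1) is thus made nondegenerate by an independent random perturbation whose amplitudes are as small, and decay as quickly, as we please.

When $s=0$, products of bits form an orthonormal basis of $L^2(\mathcal N)$. The energy density of the eigenstates then has the expansion

$$\bar H_x=\sum_{A\ \mathrm{finite}}E_{x,A}\prod_{y\in A}\tau_y,\qquad\sum_AE_{x,A}^2\le\|H_x\|_2^2 ,$$

which corresponds to the diagonal Hamiltonian of Ref. [1].

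**Dynamics.** Theorem 1 justifies the local diagonal ensemble proposed in Ref. [1]. Let $|\sigma\rangle$ be a uniformly random product state in the $Z$ basis. The map $b\mapsto\langle\sigma|b|\sigma\rangle$ is a contraction from $\|\cdot\|_2$ to mean square over $\sigma$. The time average of a local observable $a$ therefore converges in mean square to $\langle\sigma|\bar a|\sigma\rangle$. Since $\bar a$ is a limit of polynomials in the bits, this value is fixed, to any accuracy, by the initial joint distribution of finitely many bits.

We now drop nondegeneracy and connect completeness with transport. For $d=1$, write $H^L=H_-+V+H_+$, where $V$ contains the terms that cross the bond $(0,1)$. Let $\rho_-^\lambda$ be the reduced state of the left half, and put

$$\mathcal P_L=\mathbb E\,\mathrm{av}_\lambda\,\mathrm{Tr}\,(\rho_-^\lambda)^2 .$$

Let $Q_t$ be the exchanged heat, defined as the difference between two measurements of $H_-$ separated by time $t$. The initial state is at infinite temperature, the limit $L\to\infty$ is taken first, and probabilities include the disorder.

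**Theorem 2.** *Let $H$ be any Hamiltonian (1). Almost surely there is a countable commuting family of conserved quasi-local projections with the following properties.*

*(a) If $s_*=0$, then any two quasi-local operators that commute with the family commute with each other.*

*(b) Let $d=1$. Suppose that $\limsup_L\mathcal P_L>0$, or that for some $K<\infty$*

$$\limsup_{T\to\infty}\frac1T\int_0^T\Pr(|Q_t|\le K)\,dt>0. \tag{6}$$

*Then every quasi-local operator that commutes with the family is a function of it.*

*For nondegenerate $H$, the bits of Theorem 1 can serve as this family.*

Part (a) says that no qubit escapes the labels. In part (b) the family generates a maximal abelian subalgebra of $\mathcal R$. Almost every assignment of its values therefore defines a *pure* stationary state [20].

Part (b) is also a dichotomy. Either a chain has a complete set of integrals of motion, or the exchanged heat leaves every bounded interval, in time-averaged probability. The proofs are in the Supplemental Material.

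**Finite-size diagnostics.** Reference [1] computes two quantities for the random-field XXZ chain. One is the mean half-chain entropy $\overline S_L$. The other is the mean inverse participation ratio $\overline{\mathrm{IPR}}_L$ of products $|\alpha\beta\rangle$ of half-chain eigenstates in the basis $|\lambda\rangle$. We have

$$\mathrm{Tr}\rho^2\ge e^{-S(\rho)},\qquad \mathrm{Tr}(\rho_-^\lambda)^2\ge\sum_{\alpha,\beta}|\langle\alpha\beta|\lambda\rangle|^4 .$$

Jensen's inequality gives

$$\mathcal P_L\ge\max\left\{e^{-\overline S_L},\ 1/\overline{\mathrm{IPR}}_L\right\}.$$

If either quantity stays bounded along some sequence $L\to\infty$, Theorem 2(b) yields a complete set. Here the averages run over all magnetization sectors, whereas Ref. [1] used one sector. Quantities that served there as evidence for an assumption are thus sufficient conditions in themselves.

**Discussion.** For nondegenerate Hamiltonians, Eq. (3) divides the entropy $\log2$ of each site between conserved information and entanglement. It holds in every dimension and at every disorder strength. Sub-extensive entanglement of the infinite-volume eigenstates is equivalent to the existence of one independent unbiased conserved bit per site. For chains, Theorem 2(b) reverses the passage from integrals of motion to the area law and to bounded energy transport.

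The results do not decide whether a given interacting model is localized. We have not proved nondegeneracy for the strictly finite-range XXZ chain. For that model we rely on Theorem 2, whose family need not be covariant. We also do not construct operators that flip a single bit.

The absence of a decay rate is unavoidable. The Supplemental Material gives nondegenerate chains with product eigenstates in which every covariant family of independent unbiased conserved bits has tails as slow as we like. Our hypothesis therefore covers systems that the exponential assumption of Ref. [1] excludes.

## Supplemental Material

### A. Proof of Lemma 1

Divide the density matrices on $\Lambda$ into finitely many Borel cells, such that $S$ varies by at most $\delta$ on the convex hull of each. Let $q_j^L$ project onto the eigenvectors whose reduced state lies in cell $j$. Choose a subsequence that realizes the lower limit and along which each $q_j^L$ converges weakly in $L^2(\mathcal R)$ to some $q_j$. Then $0\le q_j\le1$ and $\sum_jq_j=1$.

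For local $a$ we have $\langle q_j^L\alpha_t^L(a)\rangle=\langle q_j^La\rangle$, and $\alpha^L_t(a)\to\alpha_t(a)$ in norm. Hence $q_j\in\mathcal N$.

The weight of cell $j$ converges to $\langle q_j\rangle$. If this is positive, the mean reduced state in the cell converges to the restriction of $\langle q_j\,\cdot\,\rangle/\langle q_j\rangle$. The entropy of that mean exceeds the mean entropy in the cell by at most $\delta$. Continuity of $S$ finishes the proof. ∎

### B. Completeness in any dimension

Let $\mathcal M$ be the algebra of quasi-local operators that commute with $\mathcal N$. Popa's theorem [21] applies to any von Neumann subalgebra of a finite von Neumann algebra with separable predual. It provides a maximal abelian subalgebra $\mathcal A$ of $\mathcal N$ whose commutant in $\mathcal R$ is generated by $\mathcal A$ and $\mathcal M$.

Take countably many projections that generate $\mathcal A$. Theorem 2(a) follows if $\mathcal M$ is abelian. Theorem 2(b) follows if $\mathcal M\subset\mathcal N$, since $\mathcal M$ is then the center of $\mathcal N$ and lies in $\mathcal A$.

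*Proof of Theorem 2(a).* Suppose that $\mathcal M$ is non-abelian with positive probability. Then for some $\delta>0$ it contains, with positive probability, a partial isometry $v$ with $v^2=0$ and $\langle v^\dagger v\rangle>\delta$.

Any partial isometry $w$ with $w^2=0$ defines a qubit on the range of $e=w^\dagger w+ww^\dagger$. Associate with $w$ the eight unitaries $g=\pm\sigma\oplus(1-e)$, where $\sigma$ is the identity or a Pauli matrix of this qubit. They are polynomials in $w$ and $w^\dagger$.

The operator $v$ is a $\|\cdot\|_2$-limit of local operators $w$ of this type. To see this, reduce $v^\dagger v$ slightly to a projection of dyadic trace. The resulting partial isometry is conjugate to a local one by a unitary of $\mathcal R$, and this unitary can be approximated by local unitaries.

Put $f(t)=2t\log8+(1+t)\,h\big(t/(1+t)\big)$, and choose $\varepsilon$ with $f(\varepsilon)<\delta\log2$. By separability, there is a fixed $w$, supported in a cube $B$ and with $\langle e\rangle\ge\delta$, whose eight unitaries all lie within $\|\cdot\|_2$-distance $\varepsilon$ of $\mathcal M$ with probability $p>0$. This event is measurable, because $L^2(\mathcal M)$ is the joint kernel of the maps $[\bar P_x,\cdot\,]$.

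Pack $B_\ell$ with translates of $B$. Call a translate good if the translated event occurs, and let $n$ be the number of good translates. Consider any conserved partition. If $g$ belongs to a good translate and $\hat g\in\mathcal M$ is within $\varepsilon$ of $g$, then Hölder's inequality and Cauchy–Schwarz give

$$\sum_j\|[g,q_j]\|_1=\sum_j\|[g-\hat g,q_j]\|_1\le2\varepsilon ,$$

where $\|a\|_1=\langle|a|\rangle$. Thus the reduced states $\rho$ of the partition on $B_\ell$ have mean trace distance at most $\varepsilon$ from $g\rho g^\dagger$.

Averaging $\rho$ over the eight unitaries raises its entropy by the Holevo quantity of the ensemble $\{g\rho g^\dagger\}$. The Alicki–Fannes–Winter inequality [22] and concavity of $f$ bound the mean increase by $f(\varepsilon)$. Averages on different translates commute. By data processing, performing all $n$ of them raises the mean entropy by at most $nf(\varepsilon)$.

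The averaged state is block diagonal in the translated projections $e_i$. In each block, every qubit with $e_i=1$ is maximally mixed and uncorrelated with the rest. Its entropy is therefore at least $\log2\sum_i\mathrm{Tr}\rho e_i$, which has mean at least $n\delta\log2$.

Every conserved partition thus has mean entropy at least $n[\delta\log2-f(\varepsilon)]$. Lemma 1 and Fatou's lemma give

$$s_*\ge p\,[\delta\log2-f(\varepsilon)]/|B|>0 ,$$

a contradiction. ∎

### C. Completeness from the absence of heat transport

*Proof of Theorem 2(b).* Let $H_{\le x}$ contain the terms supported on sites $\le x$, and let $\beta^x$ be the dynamics it generates. Fix $\kappa\in\mathbb R$. In a finite chain define, for $y<x$,

$$U_x=e^{i\kappa H_{\le x}},\qquad u^x_t=\alpha_t(U_x)U_x^\dagger,\qquad W_{xy}=U_xU_y^\dagger .$$

Both $u_t^x$ and $W_{xy}$ have the form $e^{i\kappa(A+D)}e^{-i\kappa A}$, where $A$ is a half-chain Hamiltonian and $D$ converges in norm as $L\to\infty$. For $u^x_t$, the operator $D$ is the time integral of the energy current across the cut. For $W_{xy}$ it is $H_{\le x}-H_{\le y}$. The Dyson series shows that both unitaries have norm limits. The following identities pass to the limit:

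$$u^x_{t+t'}=\alpha_t(u^x_{t'})\,u^x_t,\qquad\alpha_t(W_{xy})=u^x_tW_{xy}u_t^{y\dagger},\qquad W_{xy}bW_{xy}^\dagger=\beta^x_\kappa\beta^y_{-\kappa}(b). \tag{7}$$

By the first identity, $a\mapsto\alpha_t(a)u^x_t$ is a unitary group on $L^2(\mathcal R)$. The mean ergodic theorem gives an operator $c_x=\lim_TT^{-1}\int_0^Tu^x_t\,dt$ in $\mathcal R$, with

$$\|c_x\|\le1,\qquad\alpha_t(c_x)u^x_t=c_x,\qquad\langle c_x\rangle=\|c_x\|_2^2. \tag{8}$$

*Either hypothesis makes $c_0$ nonzero.* Let $\gamma$ be the centered Gaussian measure in $\kappa$ with variance $\eta^2$. We claim that for some $\eta$,

$$\int\mathbb E\|c_0\|_2^2\,d\gamma>0. \tag{9}$$

As a function of $\kappa$, $\mathbb E\langle u^0_t\rangle$ is the characteristic function of $Q_t$. By Eq. (8), the left side of Eq. (9) is the time average of the expectation of $e^{-\eta^2Q_t^2/2}$. Thus Eq. (6) implies Eq. (9).

Now assume $\limsup_L\mathcal P_L>0$. The norm of $V$ is bounded by a constant $V_0$. Taking the partial trace of $[H^L,|\lambda\rangle\langle\lambda|]=0$ shows that $[H_-,\rho]$ has trace norm at most $2V_0$, where $\rho=\rho_-^\lambda$. In an eigenbasis of $H_-$, with energies $E_a$,

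$$\begin{aligned}\int|\langle\lambda|U_0|\lambda\rangle|^2d\gamma&=\sum_{a,b}\rho_{aa}\rho_{bb}\,e^{-\eta^2(E_a-E_b)^2/2}\\&\ge\sum_{a,b}|\rho_{ab}|^2\left[1-\tfrac12\eta^2(E_a-E_b)^2\right]\ge\mathrm{Tr}\rho^2-2\eta^2V_0^2 .\end{aligned}$$

Time averaging preserves the diagonal matrix elements of $U_0$ in the basis $|\lambda\rangle$. In a finite chain, therefore,

$$\Big\|\frac1T\int_0^Tu^0_t\,dt\Big\|_2^2\ge\mathrm{av}_\lambda|\langle\lambda|U_0|\lambda\rangle|^2 .$$

Average over $\omega$ and $\kappa$, let $L\to\infty$, and then let $T\to\infty$. The left side of Eq. (9) is at least $\limsup_L\mathcal P_L-2\eta^2V_0^2$, which is positive for small $\eta$.

*A nonzero $c_0$ freezes $\mathcal M$.* Fix $\kappa$ with $\mathbb E\|c_0\|_2^2>0$. There are $\delta>0$ and radii $r_j$ for which the event

$$\|c_0\|_2\ge\delta,\qquad\|c_0-\Pi_{[-r_j,r_j]}c_0\|_2\le1/j\quad\text{for all }j$$

has positive probability. By ergodicity, its translates almost surely occur along sequences $x\to+\infty$ and $y\to-\infty$. We take limits along these sequences. The operators $c_x$ and $c_y$ are then uniformly localized at points going to infinity. Their commutators with any fixed element of $\mathcal R$ tend to zero in $\|\cdot\|_2$.

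By Eqs. (7) and (8), the operator

$$n=c_xW_{xy}c_y^\dagger$$

is exactly conserved. Let $b\in\mathcal M$, so that $nb=bn$. The last identity in Eq. (7) gives $W_{xy}bW_{xy}^\dagger\to\alpha_\kappa(b)$. Moving $b$ through the three factors of $n$, we obtain $\|nb-\alpha_\kappa(b)n\|_2\to0$. With $\Delta=\alpha_\kappa(b)-b$, this reads $\|\Delta n\|_2\to0$.

On the other hand,

$$\|\Delta n\|_2^2=\langle\Delta^\dagger\Delta\,c_x\,z\,c_x^\dagger\rangle,\qquad z=\beta^x_\kappa\beta^y_{-\kappa}(c_y^\dagger c_y).$$

The Lieb–Robinson bound keeps $z$ uniformly localized at $y$, and $\langle z\rangle=\|c_y\|_2^2$. The operators $\Delta$, $c_x$ and $z$ can thus be approximated on three disjoint intervals, over which the trace factorizes. It follows that

$$\liminf\|\Delta n\|_2^2\ge\delta^4\|\Delta\|_2^2 ,$$

and so $\Delta=0$. Almost surely, $\alpha_\kappa$ fixes all of $\mathcal M$.

By Eq. (9), this conclusion holds for a set of $\kappa$ of positive measure. Choose two such values with irrational ratio. They generate a dense subgroup of $\mathbb R$, so by continuity every $\alpha_t$ fixes $\mathcal M$. Hence $\mathcal M\subset\mathcal N$. ∎

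### D. Tails can be arbitrarily slow

In $d=1$, choose one of the two sublattices at random. Call its sites targets and the other sites controls. Each target $y$ picks the control $y'=y+r_y$, where the $r_y$ are i.i.d. positive odd integers. With independent $g_x$ uniform on $[0,1]$, set

$$H=\sum_{\text{controls}}g_xZ_x+\sum_{\text{targets}}g_ye^{-r_y}\tilde Z_y,\qquad\tilde Z_y=\tfrac12(1+Z_{y'})Z_y+\tfrac12(1-Z_{y'})X_y .$$

This Hamiltonian is of the form (1). In every box it has a basis of product eigenstates, so $s_*=0$.

Almost surely each control is picked finitely often. Commuting controlled-Hadamard gates then turn $H$ into a sum of rationally independent on-site fields. Thus $\mathcal N$ is abelian, and is generated by the independent unbiased signs $Z_x$ and $\tilde Z_y$.

Let $\tau_x$ be any covariant family of independent unbiased conserved bits. Fix $r$, and call a target long if $r_y>2r$. Long targets have density $p_r=\frac12\Pr(r_y>2r)$. Expand

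$$\tau_0=\sum_Af_A\prod_{y\in A}\tilde Z_y ,$$

where $A$ runs over finite sets of targets and $f_A$ is a function of the controls.

The terms have different supports on the targets, so they remain orthogonal under $\Pi_{[-r,r]}$. Suppose that $A$ contains a long target $y$. If $y\notin[-r,r]$, the term is annihilated. Otherwise $y'\notin[-r,r]$, and tracing out $y'$ halves the squared norm of the term, since $Z_y$ and $X_y$ are orthogonal.

Let $\tau_0'$ be the sum of the terms with no long target. We have shown that $\mathbb E\|\tau_0-\tau_0'\|_2^2\le2\epsilon(r)$. The sign of $\tau_0'$ therefore differs from $\tau_0$ with probability at most $2\epsilon(r)$.

The translates of this sign are covariant functions of the remaining variables. Given $\omega$, they have entropy at most $(1-p_r)\log2$ per site. Fano's inequality now gives, whenever $\epsilon(r)\le1/4$,

$$h\big(2\epsilon(r)\big)\ge p_r\log2 .$$

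The law of $r_y$ is arbitrary, so $p_r$, and with it $\epsilon(r)$, can be made to decay more slowly than any prescribed rate. ∎

## References

1. M. Serbyn, Z. Papić and D. A. Abanin, Phys. Rev. Lett. **111**, 127201 (2013); arXiv:1305.5554.
2. D. A. Huse, R. Nandkishore and V. Oganesyan, Phys. Rev. B **90**, 174202 (2014).
3. J. Z. Imbrie, J. Stat. Phys. **163**, 998 (2016).
4. W. De Roeck, A. Hannani and F. Huveneers, arXiv:2612.37679.
5. D. S. Borgnia *et al.*, arXiv:2612.43760.
6. M. Friesdorf, A. H. Werner, W. Brown, V. B. Scholz and J. Eisert, Phys. Rev. Lett. **114**, 170505 (2015).
7. A. Chandran, I. H. Kim, G. Vidal and D. A. Abanin, Phys. Rev. B **91**, 085425 (2015).
8. S. D. Geraedts, R. N. Bhatt and R. Nandkishore, arXiv:1608.01328.
9. B. Bauer and C. Nayak, J. Stat. Mech. P09005 (2013).
10. B. Nachtergaele, R. Sims and A. Young, J. Math. Phys. **60**, 061101 (2019).
11. H. A. Dye, Amer. J. Math. **81**, 119 (1959); D. S. Ornstein and B. Weiss, Bull. Amer. Math. Soc. **2**, 161 (1980).
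12. J.-P. Thouvenot, Israel J. Math. **21**, 177 and 215 (1975); P. Shields and J.-P. Thouvenot, Ann. Probab. **3**, 732 (1975). See also J. C. Kieffer, Ann. Probab. **12**, 204 (1984).
13. W. Krieger, Trans. Amer. Math. Soc. **149**, 453 (1970).
14. D. S. Ornstein, Adv. Math. **4**, 337 (1970).
15. P. Hausladen and W. K. Wootters, J. Mod. Opt. **41**, 2385 (1994).
16. P. C. Shields, Z. Wahrsch. Verw. Gebiete **49**, 119 (1979).
17. D. J. Rudolph and B. Weiss, Ann. of Math. **151**, 1119 (2000).
18. A. Connes, H. Narnhofer and W. Thirring, Commun. Math. Phys. **112**, 691 (1987).
19. B. Simon, Rev. Math. Phys. **6**, 1183 (1994).
20. O. Bratteli and D. W. Robinson, *Operator Algebras and Quantum Statistical Mechanics 1*, 2nd ed. (Springer, 1987), Sec. 4.4.
21. S. Popa, Invent. Math. **65**, 269 (1981); arXiv:1610.08945, Sec. 1.2.
22. A. Winter, Commun. Math. Phys. **347**, 291 (2016).
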